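# The Closed String Tri-Product to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonassociative tri-product of closed strings in a three-form flux was found in conformal perturbation theory at linear order, and its exponential form was conjectured. First, we derive this form for any number of vertex operators from the conformal blocks of the unitary $SU(2)$ WZW model. It becomes exact for $\alpha'\to\infty$ at fixed $\Theta$, with a sharp error bound. Second, we compute the full $H$-flux correlators in the same regime. We also show that the $R$-flux correlators of this model are exponentially small whenever the momenta are not coplanar.

## 1 Introduction

Quantum gravity is expected to modify geometry at short distances, and in string theory this expectation can be tested. For open strings on a magnetized D-brane the world-sheet theory stays free. The Moyal-Weyl phase therefore comes out exactly in $\theta$, and a scaling limit isolates it [3].

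For closed strings, the proposals of [4, 5] led Blumenhagen, Deser, Lüst, Plauschinn and Rennecke [2] to the product

$$
f_1\triangle_N\cdots\triangle_N f_N=\exp\Big(\frac{\pi^2}{2}\Theta^{abc}\sum_{i<j<k}\partial^{x_i}_a\partial^{x_j}_b\partial^{x_k}_c\Big)f_1(x_1)\cdots f_N(x_N)\Big|_x ,\qquad \Theta^{abc}=\frac{\alpha'^2}{12}H^{abc}. \tag{1}
$$

This is the main closed string result of Blumenhagen's course [1]. On plane waves it gives the phase $e^{-\mathrm i\varphi(p)}$ with

$$
\varphi(p)=\frac{\pi^2}{2}\sum_{i<j<k}\Theta^{abc}p_i^ap_j^bp_k^c .
$$

Each chirality contributes one such phase. The two cancel for $H$-flux and add for its T-dual, the $R$-flux. However, flat space with constant flux is conformal only at linear order, so only the linear term of (1) was derived.

The exponential was later obtained algebraically from a phase space star-product [6, 7, 8]. Aschieri and Szabo [8] point out that a conformal field theory (CFT) computation on flat space cannot verify it (see also [9]). The closest world-sheet result is due to Aldi and Heluani [10], who found exponentials of Rogers dilogarithms for a nilpotent current algebra of split signature. As they explain, their correlators are kinematical and differ from the physical ones.

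Here we include the backreaction exactly, by using the WZW model of level $\kappa-2$. Let $J$ be the largest spin of the vertex operators. The phase $\varphi$ is of order $J^3/\kappa^2$, whereas all corrections to (1) turn out to be of order $J^4/\kappa^3$. There is thus a window in which every power of $\Theta$ matters and the corrections do not. We prove the following.

1. The $N$-point blocks are exponentials of a series in the flux, with a uniform error bound at every order, eq. (11).
2. For $J\ll\kappa^{3/4}$, reversing the order of the vertex operators produces the full product (1), eqs. (17) and (18). The error bound is sharp, and (1) fails at $J\sim\kappa^{3/4}$, eq. (20).
3. The exact $N$-product is trivial under the integral, including all corrections, eq. (21).
4. The full $H$-flux correlator is an exponential of Bloch-Wigner dilogarithms, eq. (26). The $R$-flux correlator is exponentially small for non-coplanar momenta, eq. (28).

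Several ingredients are known. The operator in item 2 is the Knizhnik-Zamolodchikov (KZ) associator of Drinfeld [11, 12]. The WZW model was used to study nonassociativity for open strings in [13] and for closed strings in [4]. Its correlators were expanded at large level and fixed spin in [14]. The volume term in quantum $6j$-symbols is known perturbatively [15] and for spins proportional to the level [16]. Single-valued polylogarithms [17] occur in the curvature expansion of $AdS_3$ amplitudes [18], and a high energy exponentiation of curvature corrections was found in [19]. The new step is an operator norm estimate that remains valid when the exponents are large. It is what allows the linear result to be resummed.

## 2 Current algebra preliminaries

**The exact background**

For $H^{abc}=h\,\epsilon^{abc}$, the equation $R_{ab}=\frac14H_{acd}H_b{}^{cd}$ is solved by a three-sphere of radius $2/h$. The exact CFT is the diagonal $SU(2)$ WZW model, with radius $\sqrt{\alpha'\kappa}$. We set $\alpha'=2$, so that $h=\sqrt{2/\kappa}$ and $\Theta=H/3$.

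The tachyon vertex operators are the primaries associated with the functions $f_i(g)=\langle u_i|U(g)|v_i\rangle$, where $u_i,v_i$ lie in the representation $V_i$ of spin $J_i$. We work on $V_1\otimes\dots\otimes V_N$ with $N\ge3$. The momenta $P^a_i$ are $-h$ times the spin generators, so

$$
[P_i^a,P_j^b]=-\mathrm i\,\delta_{ij}H^{abc}P_i^c,\qquad \Delta_i=\tfrac12P_i^2=\frac{J_i(J_i+1)}{\kappa}. \tag{2}
$$

The sign of $H$ is a choice of orientation, made to agree with [1]. Its size is fixed by the geometry, and we do not use the redefined currents of [1]. Momentum conservation is expressed by the projector $\Pi=\int dg\,U(g)$ onto singlets.

Plane waves correspond to spin coherent states. For $|p_i|=hJ_i$, let $|p_i\rangle$ be the normalized top eigenvector of $p_i\cdot P_i$, and let $|p\rangle=\otimes_i|p_i\rangle$. Near the identity, $\langle p_i|U(g)|p_i\rangle$ approximates $e^{\mathrm ip_i\cdot x}$. The total variance of $P_i$ in this state is $h^2J_i$. Let $F$ be a homogeneous polynomial of degree $m$ whose coefficients have total modulus $w$. Replacing one factor at a time gives

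$$
\big\|(F(P)-F(p))|p\rangle\big\|\le m\,w\,(hJ)^m/\sqrt J . \tag{3}
$$

**Conformal blocks**

The blocks satisfy the KZ equation [11]

$$
d\Psi=\sum_{i<j}s_{ij}\,d\log z_{ij}\;\Psi,\qquad s_{ij}=P_i\cdot P_j . \tag{4}
$$

The $s_{ij}$ of disjoint pairs commute, while (2) gives

$$
[s_{ij},s_{jk}]=[s_{jk},s_{ik}]=[s_{ik},s_{ij}]=3\mathrm i\,\hat\Theta_{ijk},\qquad \hat\Theta_{ijk}=\Theta^{abc}P_i^aP_j^bP_k^c . \tag{5}
$$

In the region $z_1>\dots>z_N$ consider the two curves

$$
z_i(t)=-t^{N-i},\qquad z_i'(t)=t^{\,i-1},\qquad 0<t<1 .
$$

As $t\to0$, the first fuses the operators in the order $1,2,\dots,N$, and the second in the reverse order. The residues of (4) at $t=0$ are

$$
A=\sum_{i<j}(N-j)s_{ij},\qquad A'=\sum_{i<j}(i-1)s_{ij}.
$$

We normalize two fundamental solutions by

$$
\lim_{t\to0}t^{-A}\Psi(z(t))=1,\qquad \lim_{t\to0}t^{-A'}\Psi'(z'(t))=1 . \tag{6}
$$

These conditions determine the solutions uniquely, and existence is shown in section 3. Reversing the labels and the sign of $z$ exchanges the two curves, so every estimate for $\Psi$ also holds for $\Psi'$.

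The effect of reversing the order is the constant operator $\Phi_N=\Psi'^{-1}\Psi$. It defines the exact product

$$
(f_1\triangle_N\cdots\triangle_Nf_N)(g)=\langle u|\,\Phi_N\,U(g)\,|v\rangle , \tag{7}
$$

which would be the pointwise product for $\Phi_N=1$.

**Counting powers of the flux**

Fix an order $n\ge1$. Let $\rho$ bound all $\|P_i^a\|$, and put

$$
\eta=h\rho,\qquad \varepsilon_n=\rho^2\eta^n .
$$

In the operator norm we have

$$
\rho=hJ,\qquad \eta=2J/\kappa,\qquad \varepsilon\equiv\varepsilon_2=8J^4/\kappa^3 .
$$

Throughout we assume $\eta\le\eta_0$, and the positions $z$ range over a compact subset of the universal cover of configuration space. The small constant $\eta_0$ and all constants $C$ depend only on $N$, $n$ and this subset. They do not depend on the level or the spins. Note that $\rho$ may be arbitrarily large.

The proofs of (8)–(11) use only the commutators in (2). They therefore hold in every norm $\|S\,\cdot\,S^{-1}\|$ with $S$ invertible, which we need in section 4. They also hold for any compact group, with $h=\max|H^{abc}|$ and constants depending on its dimension.

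Call a nested commutator of $\ell$ operators $s_{ij}$ a bracket of length $\ell$. In assigning lengths we treat the $s_{ij}$ as free generators. A Lie polynomial $Y$ is a combination of brackets of length at most $n$. We write $|Y|$ for the total modulus of its coefficients in a fixed basis of brackets.

By (2), the commutator of two monomials of degrees $m,m'$ in the momenta is a sum of at most $3mm'$ monomials of degree $m+m'-1$, with coefficients bounded by $h$. Let $y_0,\dots,y_r$ be basis brackets of total length $\ell$. After $q$ commutators the degree is at most $(q+1)n+1$. Hence, for generators obeying (2) with norms at most $\lambda\rho$, where $\lambda\ge1$,

$$
\|\mathrm{ad}_{y_r}\cdots\mathrm{ad}_{y_1}y_0\|\le C^{r+1}\,r!\;\rho^2\eta^{\ell-1}\lambda^{\ell+1}. \tag{8}
$$

Now consider a series $\sum_r a_r\,\mathrm{ad}_Y^r\tilde Y$ with $|a_r|\le1/r!$, and call its terms of length $\ell>n$ the tail. These terms have $r\ge1$, $\ell-1\ge\max(n,r)$ and $\ell+1\le(2n+1)r$. With $y=\lambda^{2n+1}|Y|$ we obtain

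$$
\|\text{tail}\|\le C|\tilde Y|\rho^2\sum_{r\ge1}(Cy)^r\eta^{\max(n,r)}\le C'\,y\,|\tilde Y|\,\varepsilon_n , \tag{9}
$$

provided $y$ is bounded by a constant and $\eta_0$ is small enough.

We also need to control conjugation by $t^{A}$, although $A$ is large. With $P_{(r)}=P_1+\dots+P_r$ one has

$$
A=\sum_{r=1}^{N-1}S_r,\qquad S_r=\sum_{i<j\le r}s_{ij}=\tfrac12P_{(r)}^2-\sum_{i\le r}\Delta_i .
$$

The operators $S_1,\dots,S_r$ commute with $P^a_{(r)}$, so all $S_r$ commute with each other. Let $X^a(\tau)$ be the conjugate of $P_i^a$ by $\exp\big(\tau_0(S_1+\dots+S_{r-1})+\tau S_r\big)$. For $i>r$ it is constant. For $i\le r$ it obeys

$$
\frac{dX^a}{d\tau}=\frac{\mathrm i}{2}H^{abc}\{P^b_{(r)},X^c\}.
$$

Thus $\max_a\|X^a\|$ grows at most by a factor $e^{C\eta\tau}$. Taking $\tau=\tau_0=-\log t$ for $r=1,\dots,N-1$ in turn gives

$$
\|t^{-A}P_i^a\,t^{A}\|\le\rho\,t^{-C\eta},\qquad 0<t\le1 . \tag{10}
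$$

## 3 Nonassociative geometry: chiral sector

**Exponentiation of the blocks**

We claim that $\Psi$ exists and satisfies

$$
\boxed{\;\Psi(z)=e^{Z_1(z)+\dots+Z_n(z)}\,W,\qquad \|W^{\pm1}-1\|\le e^{C\varepsilon_n}-1 .\;} \tag{11}
$$

Here $Z_m$ is a combination of brackets of length $m$, and so is of order $H^{m-1}P^{m+1}$. Its coefficients are bounded and independent of the level and the spins. The proof is a Magnus expansion [20] started at the singular point.

Choose a path that follows $z(t)$ for $t\le\frac12$ and reaches $z$ at $t=1$. Along it, (4) reads

$$
\dot\Psi=\big(A/t+B(t)\big)\Psi ,
$$

where $B$ is a piecewise continuous Lie polynomial with $|B|\le C$. Insert the ansatz $\Psi=e^{Y(t)}t^AW(t)$, with $Y=Y_1+\dots+Y_n$ graded by length. This gives

$$
\dot W=t^{-A}\mathcal R\,t^A\,W,\qquad 
\mathcal R=\big(e^{-\mathrm{ad}_Y}-1\big)\frac At+e^{-\mathrm{ad}_Y}B-\frac{1-e^{-\mathrm{ad}_Y}}{\mathrm{ad}_Y}\dot Y . \tag{12}
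$$

The part of $\mathcal R$ of length $m$ is $-\dot Y_m$ plus terms that involve only $Y_l$ and $\dot Y_l$ with $l<m$. We define $Y_m$ recursively by setting this part to zero, with $Y_m(0)=0$. Every term containing $A/t$ also contains a factor $Y_l$. By induction, $|\dot Y|\le C$ and $|Y|\le Ct$.

What remains of $\mathcal R$ is the sum of three tails. Conjugation by $t^{-A}$ preserves (2), so by (10) we may apply (9) with $\lambda=t^{-C\eta}$. For small $\eta_0$ we have $y\le C\sqrt t$, and therefore

$$
\|t^{-A}\mathcal R\,t^A\|\le C\varepsilon_n\,t^{-1/2}.
$$

This bound is integrable. The Dyson series gives a solution with $W(0)=1$ and $\|W(1)^{\pm1}-1\|\le e^{C\varepsilon_n}-1$. Moreover $t^{-A}Yt^A\to0$ by (10), so (6) holds. Setting $Z_m=Y_m(1)$ proves (11).

The same proof works for $A=0$ and piecewise constant $B$. For Lie polynomials with bounded coefficients it gives

$$
e^{Y}e^{\tilde Y}=e^{\mathrm{BCH}_n(Y,\tilde Y)}\,W, \tag{13}
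$$

where the Baker-Campbell-Hausdorff series is truncated at length $n$ and $W$ obeys the bound in (11).

Since $\varepsilon_n=2^{n+1}J^{n+2}/\kappa^{n+1}$, the error in (11) tends to zero throughout any range $J\le\kappa^{1-a}$ with $a>0$, once $n$ is large enough.

Eigenvalues of $A$ can differ by integers, so we should check that (6) selects the physical blocks. Let $F_v$ be the block with intermediate spins $I_r$ and a primary, possibly the vacuum, at infinity. Its leading coefficient $v$ has spin $I_r$ in the first $r$ factors and satisfies $Av=av$. The convergent operator product expansion [21] gives

$$
F_v(z(t))=t^a\sum_m t^{|m|}v_m,\qquad v_0=v,\qquad |m|=\sum_r m_r ,
$$

where $m_r$ is the descendant level between $z_r$ and $z_{r+1}$.

At level $m_r$ the spin is at most $I_r+m_r$. By $SU(2)$ invariance the same bound holds for the spin of the first $r$ factors of $v_m$. So the eigenvalues of $A$ occurring in $v_m$ are at most

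$$
a+|m|\,(2NJ+1)/\kappa\le a+|m|/2 .
$$

Hence $t^{-A}F_v\to v$, which means

$$
F_v=\Psi v . \tag{14}
$$

**The Rogers dilogarithm**

The first two steps of the recursion are

$$
\dot Y_1=B,\qquad \dot Y_2=[A,Y_1]/t-\tfrac12[Y_1,B].
$$

Put

$$
X=Y_1+A\log t=\sum_{i<j}s_{ij}\log z_{ij},\qquad X_2=Y_2+\tfrac12\log t\,[Y_1,A].
$$

Then $dX_2=-\frac12[X,dX]$, with $X_2(0)=0$ and $X_2(1)=Z_2$.

Let $x_{ijk}=z_{ij}/z_{ik}$. By (5), the triple $i<j<k$ contributes to $[X,dX]$ the term

$$
3\mathrm i\,\hat\Theta_{ijk}\big(\log x\;d\log(1-x)-\log(1-x)\,d\log x\big)\Big|_{x=x_{ijk}}=6\mathrm i\,\hat\Theta_{ijk}\,dL(x_{ijk}),
$$

where $L(x)=\mathrm{Li}_2(x)+\frac12\log x\log(1-x)$. All $x_{ijk}$ tend to $0$ along $z(t)$, so

$$
Z_1=\sum_{i<j}s_{ij}\log z_{ij},\qquad Z_2=-3\mathrm i\sum_{i<j<k}\hat\Theta_{ijk}\,L(x_{ijk}). \tag{15}
$$

From now on let $\varepsilon\le1$. Equations (11) and (13) give

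$$
\Psi=e^{Z_1}e^{Z_2}\big(1+O(\varepsilon)\big).
$$

The first factor is the Koba-Nielsen factor, kept as an operator. For $0<x<1$ and the usual real continuation of $L$, the function $\mathcal L(x)$ of [1] equals $3L(x)$. The second factor is therefore the chiral exponential of [1, 2], now to all orders in $\Theta$.

**The tri-product**

Along $z'(t)$ all $x_{ijk}$ tend to $1$. For $\Psi'$ we thus get the same $Z_1$, while in $Z_2$ the function $L$ is replaced by $L-L(1)=L-\pi^2/6$. Applying (11) and (13) to $\Psi'^{-1}\Psi$ at a real ordered point gives

$$
\Phi_N=W'\,e^{\tau_2+\dots+\tau_n}\,W,\qquad \tau_2=-\mathrm i\,\frac{\pi^2}{2}\sum_{i<j<k}\hat\Theta_{ijk}. \tag{16}
$$

Here $\tau_m$ has length $m$, and $W,W'$ obey the bound in (11). Since $e^{\tau_2}$ is unitary, the case $n=2$ yields

$$
\boxed{\;\Big\|\Phi_N^{\pm1}-\exp\Big(\mp\mathrm i\,\frac{\pi^2}{2}\sum_{i<j<k}\Theta^{abc}P_i^aP_j^bP_k^c\Big)\Big\|\le C\,\frac{J^4}{\kappa^3}.\;} \tag{17}
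$$

On plane waves the momenta can be replaced by numbers. As $\tau_2$ is anti-Hermitian, $\|(e^{\tau_2}-e^{-\mathrm i\varphi})|p\rangle\|\le\|(\tau_2+\mathrm i\varphi)|p\rangle\|$. With (3) we find

$$
\big\|(\Phi_N-e^{-\mathrm i\varphi(p)})|p\rangle\big\|\le C\Big(\frac{J^4}{\kappa^3}+\frac{J^{5/2}}{\kappa^2}\Big). \tag{18}
$$

The same holds for $\Phi_N^\dagger$ and $\Phi_N^{-1}$ with the opposite phase. Both error terms tend to zero for $J\ll\kappa^{3/4}$. In this window the exact product (7) of plane waves approaches $e^{-\mathrm i\varphi(p)}f_1\cdots f_N$, uniformly on the sphere. This is the conjectured formula (1), including its coefficient.

Restoring $\alpha'$, we have $\kappa=\alpha'^3/(36\Theta^2)$. Sending $\alpha'\to\infty$ at fixed $\Theta$ and fixed momenta gives $J\propto\kappa^{2/3}$. The sphere becomes flat, $\varphi$ keeps an arbitrary finite value, and the error in (18) is $O(1/\alpha')$. This high energy limit plays the role that the Seiberg-Witten limit has for open strings.

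**The range of validity**

Take $N=3$ and three equal spins $J$. Rescaling $(P,H)\to\sqrt\sigma\,(P,H)$ in (16) shows that the $\tau_m$ are the Taylor coefficients in $\sigma$ of the logarithm of Drinfeld's associator $\Phi(\sigma s_{12},\sigma s_{23})$. Its expansion is [12]

$$
\log\Phi(a,b)=-\zeta(2)[a,b]-\zeta(3)[a+b,[a,b]]+\dots
$$

The sum $s_{12}+s_{23}+s_{13}$ commutes with each $s_{ij}$. Hence $\tau_3=\zeta(3)[s_{13},[s_{12},s_{23}]]$, which is Hermitian. Evaluating the commutators with (2) gives a quartic polynomial, whose value on commuting momenta is

$$
\tau_3(p)=\zeta(3)h^2\Big[(p_1\!\cdot p_2)\;p_3\!\cdot(p_1+p_3)-(p_2\!\cdot p_3)\;p_1\!\cdot(p_1+p_3)\Big]. \tag{19}
$$

For $p_1=p_2\perp p_3$ this equals $\zeta(3)\varepsilon$. So (3) implies $\|\tau_3\|\ge\zeta(3)\varepsilon\,(1-C/\sqrt J)$.

On the other hand, (16) and (13) with $n=3$ give $\Phi_3=e^{\tau_2}e^{\tau_3}+O(\varepsilon\eta)$. For $\varepsilon\le1$ and all sufficiently large $J$ it follows that

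$$
\|\Phi_3-e^{\tau_2}\|\ \ge\ 1-e^{-\|\tau_3\|}-C\varepsilon\eta\ \ge\ \varepsilon/2 . \tag{20}
$$

Thus the order of the error in (17) cannot be improved. At $J\sim\kappa^{3/4}$, formula (1) acquires the finite correction $e^{\tau_3}$, which is not a phase.

**On-shell behavior**

The product (1) is trivial under the integral [1, 2]. This survives all corrections: for every $N$ and all $\eta\le\eta_0$, with no restriction on $\varepsilon$,

$$
\Phi_N\Pi=\Pi,\qquad\text{and so}\qquad \int dg\;f_1\triangle_N\cdots\triangle_Nf_N=\int dg\;f_1\cdots f_N . \tag{21}
$$

To prove this, let $v$ be a singlet and $\psi=\Psi v$. On singlets $\sum_{j\ne i}s_{ij}=-2\Delta_i$. Hence (4) implies the Möbius covariance

$$
\psi(z)=\prod_i\gamma'(z_i)^{\Delta_i}\,\psi(\gamma z).
$$

The map $\gamma(w)=-t^{N-1}/w$ sends $z(t)$ to $z'(t)$ and has $\gamma'(z_i)=t^{2i-N-1}$. It is connected to the identity through real Möbius maps with no pole on the negative axis, so no monodromy arises.

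With $q_i=\frac12P_{(i)}^2$ and $q_0=q_N=0$, on singlets we have

$$
A=\sum_i(N-i)(q_i-q_{i-1}-\Delta_i),\qquad A'=\sum_i(i-1)(q_{i-1}-q_i-\Delta_i).
$$

Their difference is $A-A'=\sum_i(2i-N-1)\Delta_i$. Therefore

$$
t^{-A}\psi(z(t))=t^{-A'}\psi(z'(t))
$$

for all $t$. As $t\to0$, the left side tends to $v$ and the right side to $\Phi_Nv$. This proves (21).

The tri-product is nevertheless visible in on-shell chiral data. With a fourth operator at infinity, (14) identifies the matrix of $\Phi_3$ between the eigenbases of $s_{12}$ and $s_{23}$ with the fusing matrix of four-point blocks. By (17), this is the classical recoupling matrix times $e^{\tau_2}$, up to $O(\varepsilon)$ in norm.

## 4 Nonassociative geometry: closed string correlators

**Gluing the two chiralities**

Write the full correlator as $\langle u|G(z,\bar z)|v\rangle$. We normalize the two-point coupling to $\int dg\,f_1f_2$. By the result of Zamolodchikov and Fateev [22], the three-point coupling is then $c(J_1,J_2,J_3)\int dg\,f_1f_2f_3$, where $c>0$ and

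$$
c^2=b(1)\,b(\Sigma+1)^2\prod_{a=1}^3\frac{b(\Sigma-2J_a)^2}{b(2J_a)\,b(2J_a+1)},\qquad b(m)=\prod_{q=1}^m\frac{\Gamma(1+q/\kappa)}{\Gamma(1-q/\kappa)} , \tag{22}
$$

with $\Sigma=J_1+J_2+J_3$.

For small $\eta_0$ the level does not truncate the fusion rules. Let $v_I$ be the orthonormal singlets labeled by the intermediate spins. Factorization and (14) give

$$
G=\sum_I\prod_{r=2}^{N-1}c(I_{r-1},J_r,I_r)\;F_{v_I}F_{v_I}^\dagger=\Psi\,e^\Lambda\,\Pi\,\Psi^\dagger ,\qquad \Lambda=\sum_{r=2}^{N-1}\log c(I_{r-1},J_r,I_r). \tag{23}
$$

To estimate $\Lambda$ we use the two identities

$$
\log\frac{\Gamma(1+x)}{\Gamma(1-x)}=-2\gamma_Ex-2\int_0^\infty\frac{\sinh xu-xu}{u(e^u-1)}\,du,\qquad 
\sum_{q=1}^m\sinh 2qw=\frac{\cosh(2m+1)w-\cosh w}{2\sinh w}.
$$

The terms linear in $x$ cancel in (22). With $\alpha_a=2J_a+1$ and $w=u/2\kappa$ the rest sums to

$$
\begin{aligned}
\log c&=-\int_0^\infty\frac{\mathcal N(w)\,du}{u(e^u-1)\sinh w},\\
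\mathcal N(w)&=4\prod_a\cosh\alpha_aw-\cosh w\Big(\sum_a\cosh2\alpha_aw+2-\cosh2w\Big).
\end{aligned} \tag{24}
$$

The function $\mathcal N$ is an entire series in the $\alpha_a^2$, and its terms of order $w^0$ and $w^2$ vanish. Substituting $(2I_r+1)^2=1+4P_{(r)}^2/h^2$ defines $\Lambda$ on the whole tensor product. In any of our norms with $\|P_i^a\|\le ChJ$ we have $\|\mathcal N\|\le C(Jw)^4e^{CJw}$. Using $\sinh w\ge w$, we conclude that

$$
\|\Lambda\|\le C\,J^4/\kappa^3 . \tag{25}
$$

**The $H$-flux correlator**

Define the Hermitian operator

$$
K=Z_1+Z_1^\dagger+Z_2+Z_2^\dagger+\tfrac12[Z_1,Z_1^\dagger].
$$

It is chosen so that

$$
\mathrm{BCH}_2(-K/2,\,Z_1+Z_2)=\tfrac12(Z_1-Z_1^\dagger)+\tfrac12(Z_2-Z_2^\dagger)
$$

is anti-Hermitian. By (11) and (13), $e^{-K/2}\Psi$ therefore differs by $O(\varepsilon)$ from a unitary operator commuting with $\Pi$.

By (5) and (15), the coefficient of $\hat\Theta_{ijk}$ in $K$ is

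$$
6\,\mathrm{Im}\,L(x)-3\,\mathrm{Im}\big(\log x\;\overline{\log(1-x)}\big)=6D(x),\qquad x=x_{ijk}.
$$

Here $D(x)=\mathrm{Im}\,\mathrm{Li}_2(x)+\log|x|\arg(1-x)$ is the Bloch-Wigner dilogarithm. Together with (23) and (25), this proves

$$
\boxed{\;\big\|e^{-K/2}\,G\,e^{-K/2}-\Pi\big\|\le C\frac{J^4}{\kappa^3},\qquad K=\sum_{i<j}s_{ij}\log|z_{ij}|^2+6\sum_{i<j<k}\hat\Theta_{ijk}\,D\Big(\frac{z_{ij}}{z_{ik}}\Big).\;} \tag{26}
$$

In particular, the correlator of $H$-flux momentum modes is

$$
\langle p|G|p\rangle=\langle p|e^K\Pi|p\rangle\,\big(1+O(\varepsilon)\big).
$$

The linear formula of [1] has $\mathrm{Im}\,L$ in place of $D$. The extra logarithms come from the commutator of the left and right Koba-Nielsen exponents. They make $K$ single-valued and invariant under all permutations.

**The $R$-flux correlator**

Right-moving momenta act on $G$ from the right. Following [1, 2], we define T-duality as the reflection of the right-movers. The momentum modes of the $R$-flux frame then have the correlator $\langle p|G|{-p}\rangle$.

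For a product of a left and a right block, reversing the order acts as

$$
\Phi_N^{-1}\,|p\rangle\langle\pm p|\,(\Phi_N^{-1})^\dagger=e^{\mathrm i(1\mp1)\varphi(p)}\,|p\rangle\langle\pm p| , \tag{27}
$$

up to the error in (18). There is no phase for $H$-flux. For $R$-flux and $N=3$ the phase is $\exp(\mathrm i\pi^2\Theta^{abc}p^a_1p^b_2p^c_3)$. This is the permutation phase of [1], now to all orders in $\Theta$.

It remains to see what the local correlator does when this phase can be non-trivial. Suppose three of the momenta, say $p_1,p_2,p_3$, are linearly independent. Put $n_i=p_i/|p_i|$ and $\nu=|\det(n_1,n_2,n_3)|$. We claim that

$$
\big|\langle p|G|{-p}\rangle\big|\le\exp\Big(-\frac{\nu^2}{9}\min(J_1,J_2,J_3)+C\,\frac{J^2}{\kappa}\Big). \tag{28}
$$

The proof is a conjugation argument of Combes-Thomas type [23]. With $M=\Psi e^\Lambda\Psi^\dagger$ we have

$$
\langle p|G|{-p}\rangle=\int dg\;\langle p|\,M\,U(g)\,|{-p}\rangle .
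$$

Fix $g$. The state $U(g)|{-p}\rangle$ is coherent, with directions $m_i=-gn_i$. Rotations preserve orientation, so $\det(m_1,m_2,m_3)=-\det(n_1,n_2,n_3)$. By multilinearity, $2\nu\le\sum_{i\le3}|n_i-m_i|$. For some $i\le3$ we thus have

$$
\mu=\tfrac12|n_i-m_i|\in[\nu/3,\,1].
$$

The unit vector $\hat e=(n_i-m_i)/2\mu$ satisfies $\hat e\cdot n_i=\mu=-\hat e\cdot m_i$. Put $S=\exp(\mu\,\hat e\cdot P_i/h)$. A coherent state of spin $J_i$ is a product of $2J_i$ equal spinors, so

$$
\|S^{-1}|p\rangle\|\;\|S\,U(g)|{-p}\rangle\|=(\cosh\mu-\mu\sinh\mu)^{2J_i}\le e^{-\mu^2J_i}.
$$

In the norms $\|S^{\pm1}\cdot S^{\mp1}\|$ the momenta are bounded by $ChJ$. We apply (11) with $n=1$ in both of these norms, to bound $\Psi$ and $\Psi^\dagger$, and use (25) for $\Lambda$. This gives $\|SMS^{-1}\|\le e^{CJ^2/\kappa}$, uniformly in $g$. Multiplying the two bounds and integrating over $g$ proves (28).

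For comparison, take conserved, non-coplanar momenta and scale all spins together. Then $\|\Pi|p\rangle\|^2$ decreases only like $J^{-3/2}$ [24]. By (26), the $H$-flux correlator is at least a constant times $J^{-3/2}e^{-CJ^2/\kappa}$. The ratio of the $R$-flux to the $H$-flux correlator is therefore exponentially small in $J=|p|/h$, which is non-perturbative in the flux.

We conclude that the exponential tri-product is the limiting associator of a unitary CFT and is measured by its fusing matrix. In the local theory its phase cancels between the chiralities for $H$-flux. For $R$-flux, the correlators that could carry the phase are exponentially suppressed.

These results concern the three-sphere and its reflected frame, at separated insertion points. They do not construct a toroidal $R$-flux vacuum with true winding sectors. That problem and the case of non-constant flux are not addressed here.
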